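\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\acts}{\curvearrowright}

\title{Measure equivalence for non-unimodular groups by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Koivisto, Kyed and Raum: measure equivalence of non-discrete, locally compact, second countable groups can be expressed through orbit equivalence, and the amenable groups form three measure equivalence classes. The proofs use no measure groupoids, no operator algebras and no prior classification theorem.
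\end{abstract}

\maketitle

\section{Introduction}
Gromov's measure equivalence of countable groups was related to orbit equivalence by Furman \cite{Fu}. It was extended to unimodular, locally compact, second countable (lcsc) groups by Bader, Furman and Sauer \cite{BFS}, and to all lcsc groups by Deprez and Li \cite{DL}. After treating the unimodular case in \cite{KKR1}, Koivisto, Kyed and Raum proved the two theorems below in \cite{KKR2}. The purpose of this paper is to give simpler proofs of both. We abbreviate `probability measure preserving' to pmp.

\begin{theoremletter}[see Theorem \ref{thm:A}]
Let $G$ and $H$ be non-discrete lcsc groups. Each of the following conditions implies the other two.
\begin{itemize}
\item[(i)] The groups are measure equivalent.
\item[(ii)] Some essentially free, ergodic, pmp action of $G$ is orbit equivalent to such an action of $H$.
\item[(iii)] Some essentially free, ergodic, pmp actions of $G$ and $H$ have cross sections whose equivalence relations are stably orbit equivalent.
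\end{itemize}
\end{theoremletter}

The proof in \cite{KKR2} runs through the structure theory of measure groupoids \cite{FHM}. We observe instead that each condition amounts to a bijection between two orbit spaces which respects null sets. This is enough because a quasi-invariant measure class is determined by its invariant null sets, by Fubini's theorem.

\begin{theoremletter}[see Theorem \ref{thm:B}]
An lcsc group which is measure equivalent to an amenable one is amenable. Two amenable lcsc groups are measure equivalent exactly when both are compact, both are non-compact and unimodular, or both are non-unimodular.
\end{theoremletter}

The only earlier proof we know is that of \cite{KKR2}. It uses modular theory, the Connes--Feldman--Weiss theorem \cite{CFW} and the classification of injective factors \cite{Co}, including Haagerup's theorem for type $\mathrm{III}_1$ \cite{Ha}. These results handle arbitrary actions, whereas measure equivalence lets us choose the action. We take a Poisson point process on the group, multiplied by a circle on which the group rotates through its modular function. The Poisson process turns F{\o}lner sets directly into finite subrelations. The circle pushes the Radon--Nikodym cocycle into a cyclic group, so type $\mathrm{III}_1$ never occurs. An exact back-and-forth argument, given in full, then treats unimodular and non-unimodular groups at once.

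Several ingredients are borrowed. Our bijections of orbit spaces are similarities in the sense of Mackey and Ramsay \cite{Ra}, and the coupling built from one goes back to \cite{Fu,BFS}. Couplings are made free and ergodic by products and disintegration, as in \cite{KKR1,KKR2}. Lemma \ref{lem:cross} follows \cite[Proposition 4.3]{KPV} and \cite[Theorem 5.6]{FHM}. Selecting the lowest point of a Poisson process is a known coupling device \cite{AS}; see \cite{Me} for hyperfiniteness of point processes. Lemma \ref{lem:unique} and its method are due to Dye \cite{Dy} and Krieger \cite{Kr}; see also \cite{KW}. Finally, the circle is a measurable counterpart of the cocompact subgroups of the $ax+b$-group used in \cite{KKR2}. Circle factors and cocycles with cyclic range also appear in the recent work \cite{GPTTW} on non-amenable treeable groups, which quotes Theorem B for the amenable case.

\section{Preliminaries}
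\subsection{Group actions and orbit equivalence}
All groups are lcsc, all spaces are standard Borel, and all actions are Borel. We write $\lambda=\lambda_G$ for a left Haar measure and $\Delta=\Delta_G\colon G\to\RR_+:=\left]0,\infty\right[$ for the modular function, so that $\lambda(Eg)=\Delta(g)\lambda(E)$.

An \emph{orbit equivalence} (OE) of two actions is a measure class preserving Borel isomorphism between conull sets which identifies the restricted orbit relations. A \emph{stable orbit equivalence} (SOE) of two countable Borel equivalence relations is such an isomorphism between sets with conull saturations. A \emph{partial isomorphism} of a relation $\R$ is a Borel bijection between Borel sets whose graph lies in $\R$.

Besides basic measure theory, we use the following standard facts.
\begin{itemize}
\item[(F1)] A countable-to-one Borel map has Borel image, and is injective on each of countably many Borel sets covering its domain \cite[18.10]{Ke}. A countable Borel equivalence relation is a union of countably many graphs of Borel automorphisms \cite[Theorem 1]{FM}.
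\item[(F2)] If all sections $P_x$ of a Borel set $P\subset X\times G$ have positive Haar measure, then $P$ contains the graph of a Borel map $X\to G$ \cite[18.7]{Ke}.
\item[(F3)] A non-singular near action (one whose axioms hold almost everywhere) is isomorphic modulo null sets to a Borel action. A Borel map between $G$-spaces which commutes a.e.\ with each $g\in G$ agrees a.e.\ with an equivariant Borel map defined on an invariant conull set \cite[Appendix B]{Zi}.
\item[(F4)] A pmp action admits an invariant Borel map whose conditional measures are invariant and ergodic \cite[Theorem 4.2]{Va}.
\item[(F5)] An essentially free pmp action $G\acts(X,\mu)$ has a \emph{cross section}. This is a Borel set $Z\subset X$ such that $GZ$ is conull and the action map is injective on $U\times Z$, for some precompact open neighbourhood $U$ of $e$ \cite[Proposition 2.10]{Fo}, \cite[Theorem 4.2]{KPV}.
\item[(F6)] If $G$ is amenable, $K\subset G$ is compact and $\varepsilon>0$, then some compact set $F$ of positive measure satisfies $\lambda(KF)\leq(1+\varepsilon)\lambda(F)$ \cite{EG}.
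\end{itemize}

\begin{lem}\label{lem:core}
Let $G\acts(X,\mu)$ be non-singular, and for a Borel set $E\subset X$ put
\[
E^\circ:=\{x\in X\mid gx\in E\text{ for almost all }g\in G\}.
\]
Then $E^\circ$ is Borel and invariant, and it is conull if and only if $E$ is. In particular, two quasi-invariant measures with the same invariant null Borel sets are equivalent. Moreover, there is a Borel map $E^\circ\to E$ which keeps each point in its orbit and fixes $E\cap E^\circ$ pointwise.
\end{lem}
\begin{proof}
Right translations preserve Haar null sets, so $E^\circ$ is invariant. The other claims follow by applying Fubini's theorem and (F2) to $\{(x,g)\mid gx\in E\}$.
\end{proof}

Thus an essentially free action becomes free after an invariant null set is discarded.

\subsection{Cross section equivalence relations}
Let $G\acts(X,\mu)$ be free and pmp, with cross section $Z$. We discard the complement of $GZ$. The orbit relation restricts to a countable Borel equivalence relation $\R_Z$ on $Z$, which we equip with the finite measure $\mu_Z(A):=\mu(UA)/\lambda(U)$. Countably many left translates of $U$ cover $G$, so
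\begin{equation}\label{eq:null}
\mu_Z(A)=0\iff\mu(GA)=0 .
\end{equation}
Hence $\R_Z$ is non-singular, and it is ergodic if the action is. Note also that $Z\cap Kx$ is finite for compact $K\subset G$ and $x\in X$, since $Vgx$ contains at most one point of $Z$ whenever $VV^{-1}\subset U$.

\begin{lem}\label{lem:cross}
In this situation the following hold.
\begin{itemize}
\item[(a)] A partial isomorphism $\varphi(z)=\gamma(z)z$ with domain $A$ satisfies $\mu_Z(\varphi(A))=\int_A\Delta(\gamma(z))\,d\mu_Z(z)$.
\item[(b)] There is a Borel map $r\colon X\to Z$ with $r(x)\in Gx$. If $G$ is non-discrete, $r$ can be taken to be the first coordinate of a non-singular isomorphism $X\to Z\times[0,1]$, modulo null sets.
\item[(c)] If the action is ergodic, then $\mu_Z$ has an atom if and only if $G$ is compact.
\end{itemize}
\end{lem}
\begin{proof}
Define a measure on $G\times Z$ by $\kappa(E):=\int_X\#\{(g,z)\in E\mid gz=x\}\,d\mu(x)$. It is invariant under left translation, and $\kappa(U\times A)=\mu(UA)$. Uniqueness of Haar measure gives $\kappa=\lambda\times\mu_Z$.

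(a) The bijection $(g,\varphi(z))\mapsto(g\gamma(z),z)$ commutes with the action map, so it preserves $\kappa$. Apply it to $U\times\varphi(A)$.

(b) Write $G=\bigcup_ng_nU$ with $g_1=e$. For the least $n$ with $x\in g_nUZ$, write $x=g(x)r(x)$ with $g(x)\in g_nU$ and $r(x)\in Z$. The map $x\mapsto(g(x),r(x))$ identifies $\mu$ with the restriction of $\lambda\times\mu_Z$ to a Borel set containing $U\times Z$. So $r_*\mu\sim\mu_Z$, and the conditional measures $\mu^z$ over $r$ are normalized restrictions of $\lambda$. These have no atoms when $G$ is non-discrete. Viewing $X$ as a Borel subset of $[0,1]$, the map $x\mapsto(r(x),\mu^{r(x)}([0,x]))$ is then the required isomorphism.

(c) If $z$ is an atom, then $\lambda(G)\mu_Z(\{z\})=\mu(Gz)\leq1$, so $G$ is compact. If $G$ is compact, then $\R_Z$ has finite classes and hence a Borel transversal. By ergodicity, $\mu_Z$ restricts to a point mass on it.
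\end{proof}

\subsection{Poisson actions}\label{sec:poisson}
Consider the Poisson point process on $G\times[0,\infty[$ with intensity $\lambda\times\mathrm{Leb}$, and call the second coordinate the \emph{height}. Almost surely its points have distinct heights and project densely to $G$. Let $W_G$ be the probability space of locally finite configurations with these two properties. Left translation is a pmp action on $W_G$. It is free, because an element which fixes a configuration preserves heights and so fixes each of its points.

Every closed non-compact subgroup $N\leq G$ acts ergodically on $W_G$. Indeed, any event is approximated by one which depends only on the points over a compact set $K\subset G$, and the latter event is independent of its translate by any $n\in N\setminus KK^{-1}$.

\section{Measure equivalence}
\begin{defi}[\cite{DL}]
A \emph{coupling} of $G$ and $H$ is a non-singular $G\times H$-space $(\Omega,\eta)$ together with non-singular isomorphisms, modulo null sets,
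\[
i\colon(G\times Y,\lambda_G\times\nu)\to(\Omega,\eta)\quad\text{and}\quad j\colon(H\times X,\lambda_H\times\mu)\to(\Omega,\eta)
\]
of $G$-spaces and $H$-spaces respectively, where each group acts by left translation on the first factor. The formula $gj(h,x)=j(h\alpha(g,x)^{-1},gx)$ defines a cocycle $\alpha$ and a near action of $G$ on $X$. A near action of $H$ on $Y$ arises in the same way. The groups are \emph{measure equivalent} (ME) if, for some coupling, $\mu$ and $\nu$ can be chosen to be invariant probability measures.
\end{defi}

All the conditions in Theorem A will be compared with the next one.

\begin{defi}
A \emph{link} between essentially free pmp actions $G\acts(X,\mu)$ and $H\acts(Y,\nu)$ is a pair of Borel maps $f\colon X\to Y$ and $f'\colon Y\to X$ such that:
\begin{itemize}
\item[(L1)] $f(x)\in Hy\iff f'(y)\in Gx$, for all $x$ and $y$ in conull Borel sets $X_1$ and $Y_1$;
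\item[(L2)] both maps pull invariant null Borel sets back to null sets.
\end{itemize}
The link is \emph{strict} if the actions are free and (L1) holds everywhere. Then $f$ and $f'$ induce mutually inverse bijections between the orbit spaces.
\end{defi}

Every link becomes strict after a change on null sets. To see this, take $X_1$ and $Y_1$ inside the free parts, and precompose $f$ and $f'$ with the maps $X_1^\circ\to X_1$ and $Y_1^\circ\to Y_1$ of Lemma \ref{lem:core}. Now (L1) holds on $X_1^\circ\times Y_1^\circ$. The sets $X_1^\circ\cap f^{-1}(Y_1^\circ)$ and $Y_1^\circ\cap f'^{-1}(X_1^\circ)$ are conull by (L2). By (L1) they are invariant and are mapped into each other, so we may restrict to them.

\begin{prop}\label{prop:link}
Two groups are ME if and only if they have linked actions. The linked actions can then be chosen ergodic.
\end{prop}
\begin{proof}
\emph{From a link to a coupling.} Given a strict link, let $G\times H$ act coordinatewise on
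\[
\Omega:=\{(x,y)\in X\times Y\mid f(x)\in Hy\}.
\]
The maps $i(g,y):=(gf'(y),y)$ and $j(h,x):=(x,hf(x))$ are Borel bijections onto $\Omega$, equivariant for $G$ and $H$ respectively. Define the cocycle $c$ by $f(gx)=c(g,x)f(x)$. Then $gj(h,x)=j(hc(g,x)^{-1},gx)$, and symmetrically for $i$. So the induced actions on $X$ and $Y$ are the given ones, and the measures $i_*(\lambda_G\times\nu)$ and $j_*(\lambda_H\times\mu)$ are quasi-invariant under $G\times H$. An invariant Borel subset of $\Omega$ has the form $i(G\times B)=j(H\times f^{-1}(B))$ with $B\subset Y$ invariant. By Lemma \ref{lem:core},
\begin{equation}\label{eq:L2}
\text{(L2) holds}\iff i_*(\lambda_G\times\nu)\sim j_*(\lambda_H\times\mu).
\end{equation}
Thus $G$ and $H$ are ME.

\emph{Ergodicity.} Note that \eqref{eq:L2} is valid for any invariant probability measures on $X$ and $Y$, and that Haar measures may be replaced in it by equivalent probability measures. Let $\pi$ be the map on $X$ given by (F4), with conditional measures $\mu_t$. Let $\nu_t$ be the conditional measures of $\nu$ over the invariant map $\pi f'$. By uniqueness of disintegration and Fubini's theorem, almost every $\nu_t$ is fixed by a conull subgroup of $H$, hence by $H$.

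Now disintegrate the two measures in \eqref{eq:L2} over the map $(x,y)\mapsto\pi(x)=\pi f'(y)$ on $\Omega$. Equivalent measures have almost surely equivalent conditional measures, so the right-hand side of \eqref{eq:L2} holds for $\mu_t$ and $\nu_t$ for almost all $t$. For such $t$ the maps $f,f'$ link $(X,\mu_t)$ with $(Y,\nu_t)$, and $\nu_t$ inherits ergodicity from $\mu_t$.

\emph{From a coupling to a link.} Take a coupling with $\mu$ and $\nu$ invariant. Replace $\Omega$, $X$ and $Y$ by their products with $W_{G\times H}$, using the isomorphisms $(i(g,y),gw)$ and $(j(h,x),hw)$. The new near action $(x,w)\mapsto(gx,(g,\alpha(g,x))w)$ is pmp, and so is that of $H$. We may therefore assume that $G\times H$ acts freely on $\Omega$.

By (F3) we may also assume that $X$ and $Y$ carry genuine actions, and that the projections $p\colon\Omega\to X$ and $q\colon\Omega\to Y$ given by $j$ and $i$ are everywhere $G\times H$-equivariant. Here $H$ acts trivially on $X$, and $G$ on $Y$. By Fubini's theorem there is $h_0\in H$ such that $\sigma(x):=h_0^{-1}j(h_0,x)$ satisfies $j(h,x)=h\sigma(x)$ a.e. Similarly $i(g,y)=g\tau(y)$ a.e., for a Borel map $\tau$. Hence $p\sigma=\mathrm{id}$ and $q\tau=\mathrm{id}$ a.e., and $\sigma$ and $\tau$ pull invariant null sets back to null sets.

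Choose a conull Borel set $E\subset\Omega$ on which $\omega\in H\sigma(p(\omega))\cap G\tau(q(\omega))$. Any two points of $E^\circ$ are moved into $E$ by a common element of $G\times H$. So on $E^\circ$ the fibres of $p$ are the $H$-orbits and the fibres of $q$ are the $G$-orbits. Since $G\times H$ acts freely, the actions on $X$ and $Y$ are essentially free. Put $f:=q\sigma$ and $f':=p\tau$. Then (L2) holds, and for $x$ and $y$ in suitable conull sets both sides of (L1) say that $\sigma(x)$ and $\tau(y)$ lie in the same $G\times H$-orbit.
\end{proof}

\begin{thm}\label{thm:A}
Let $G\acts(X,\mu)$ and $H\acts(Y,\nu)$ be essentially free, ergodic, pmp actions with arbitrary cross sections $Z$ and $Z'$. The actions are linked if and only if $\R_Z$ and $\R_{Z'}$ are SOE. If $G$ and $H$ are non-discrete, this happens if and only if the actions are OE. In view of Proposition \ref{prop:link}, Theorem A follows.
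\end{thm}
\begin{proof}
Given a strict link, compose $f|_Z$ with the map $Y\to Z'$ of Lemma \ref{lem:cross}(b). The resulting map $\theta\colon Z\to Z'$ sends two points to equivalent points exactly when they are equivalent. It is thus countable-to-one, and by (F1) it is injective on a non-null Borel set $A$. For Borel $A_1\subset A$ we have $GA_1=f^{-1}(H\theta(A_1))$, so $\theta|_A$ preserves the measure class by \eqref{eq:null} and (L2). By ergodicity it is an SOE.

Conversely, let $\theta\colon A\to B$ be an SOE. Then $A$ and $B$ are cross sections themselves, so Lemma \ref{lem:cross}(b) provides maps $r\colon X\to A$ and $r'\colon Y\to B$. By \eqref{eq:null}, the pair $(\theta r,\theta^{-1}r')$ is a link. If both groups are non-discrete, then
\[
X\simeq A\times[0,1]\xrightarrow{\ \theta\times\mathrm{id}\ }B\times[0,1]\simeq Y
\]
is an OE. Finally, an OE and its inverse form a link.
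\end{proof}

We also include a proof of the following known fact.

\begin{lem}\label{lem:trans}
Measure equivalence is transitive.
\end{lem}
\begin{proof}
Let $(f,f')$ be a strict link between $G\acts X$ and $H\acts Y$, with cocycle $c$ as above, and let $H\acts V$ be pmp. Let $G$ act on $X\times V$ by $g(x,v):=(gx,c(g,x)v)$, and let $H$ act diagonally on $Y\times V$. Define $d(y)\in H$ by $ff'(y)=d(y)y$. The maps
\[
(x,v)\mapsto(f(x),v)\quad\text{and}\quad(y,v)\mapsto(f'(y),d(y)v)
\]
induce mutually inverse bijections of orbits. An invariant Borel set $B\subset Y\times V$ is null exactly when the invariant set $\{y\mid B_y\text{ is non-null}\}$ is null, so the two maps form a link.

If now $H\acts V$ is linked to an action of a third group $L$, then $H\acts Y\times V$ is linked both to an action of $G$ and, by symmetry, to an action of $L$. Composing these two links and applying Proposition \ref{prop:link} shows that $G$ and $L$ are ME.
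\end{proof}

\section{Measure equivalence of amenable groups}
We first separate the three classes.

\begin{prop}\label{prop:inv}
Compactness, unimodularity and amenability are ME invariants.
\end{prop}
\begin{proof}
Let $G$ and $H$ be ME. Section 3 provides free, ergodic, pmp actions on $(X,\mu)$ and $(Y,\nu)$, cross sections $A$ and $B$, and a non-singular isomorphism $\theta$ from $\R_A$ onto $\R_B$. Compactness is therefore invariant by Lemma \ref{lem:cross}(c).

Suppose that $G$ is unimodular. By Lemma \ref{lem:cross}(a), the measure $\theta_*\mu_A=u\,\nu_B$ is $\R_B$-invariant, where $u\colon B\to\RR_+$ is a density. By the same lemma, after discarding an invariant null set we have $u(hy)=\Delta_H(h)^{-1}u(y)$ whenever $y,hy\in B$. This formula extends $u$ consistently to all of $Y$. The probability measure $u_*\nu$ on $\RR_+$ is then invariant under multiplication by each $\Delta_H(h)$, which forces $\Delta_H=1$.

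Suppose that $H$ has a left invariant mean $M$, and let $\Omega$ be a coupling with $\mu$ invariant. Define a positive unital map $P$ on $L^\infty(\Omega)$ by
\[
\langle P\phi,\xi\rangle:=M\big(h\mapsto\langle h\cdot\phi,\xi\rangle\big),\qquad\xi\in L^1(\Omega).
\]
It commutes with $G$ and takes values in $L^\infty(\Omega)^H=L^\infty(X)$. So $\phi\mapsto\int P\phi\,d\mu$ is a $G$-invariant mean on $L^\infty(\Omega)\simeq L^\infty(G\times Y)$, and it restricts to one on $L^\infty(G)$.
\end{proof}

Let $\R$ be a non-singular countable Borel equivalence relation on a probability space $(Z,m)$. Its \emph{Radon--Nikodym cocycle} $\delta\colon\R\to\RR_+$ is characterized by the identity $m(\varphi(A))=\int_A\delta(z,\varphi(z))\,dm(z)$ for partial isomorphisms $\varphi$. We call $\R$ \emph{hyperfinite} if, off a null set, it is an increasing union of Borel equivalence relations with finite classes.

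\begin{defi}
Let $\Lambda\leq\RR_+$ be a countable subgroup. We call $(\R,m)$ \emph{$\Lambda$-homogeneous} if $m$ has no atoms, $\delta$ takes values in $\Lambda$, and $\delta$ attains every value in $\Lambda$ on $\R\cap(A\times B)$ for all non-null Borel sets $A$ and $B$.
\end{defi}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:model}
Let $G$ be amenable and non-compact, let $D$ be the closure of $\Delta(G)$ in $\RR_+$, and let $\Lambda$ be a discrete cocompact subgroup of $D$. Then the action
\[
G\acts X:=W_G\times D/\Lambda,\qquad g(w,t):=(gw,\Delta(g)t),
\]
is free, ergodic and pmp. For any cross section $Z$, the relation $\R_Z$ is hyperfinite, and it is $\Lambda$-homogeneous for some probability measure $m\sim\mu_Z$.
\end{prop}
\begin{proof}
\emph{Ergodicity.} The group $N:=\ker\Delta$ is non-compact. Otherwise, as $G/N$ is abelian, the product of $N$ with a compact neighbourhood of $e$ would be a compact, conjugation invariant neighbourhood. This would give $\Delta=1$ and make $G=N$ compact. So $N$ is ergodic on $W_G$ by Section \ref{sec:poisson}. Since $\Delta(G)$ is dense in $D$, it follows that $G$ is ergodic on $W_G\times D$, where $D$ carries Haar measure. Hence $G$ is ergodic on the quotient $X$. This action is free and pmp because the one on $W_G$ is.

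\emph{Homogeneity.} For $x=(w,t)\in X$, let $s(x)\in D$ be the representative of $t$ in a fixed precompact Borel fundamental domain for $\Lambda$. Let $m$ be the normalization of $s^{-1}\mu_Z$, where $s^{-1}=1/s$. By Lemma \ref{lem:cross}, $m$ has no atoms and
\[
\delta(z,gz)=\frac{\Delta(g)\,s(z)}{s(gz)}\in\Lambda .
\]
For a non-null Borel set $A\subset Z$ and $k\in\Lambda$, put $A_k:=\{(w,ks(z))\mid z=(w,t)\in A\}\subset W_G\times D$. The countably many sets $GA_k$ are Borel by (F1). They are translates of each other under $\Lambda$, and they cover the preimage of $GA$. So each is non-null, and hence conull by ergodicity. If $B\subset Z$ is also non-null, then $GA_1$ therefore meets $B_k$. This means that there are $z\in A$ and $g\in G$ with $gz\in B$ and $\Delta(g)s(z)=ks(gz)$, that is, $\delta(z,gz)=k$.

\emph{Hyperfiniteness.} Let $K_n$ be compact symmetric neighbourhoods of $e$ which increase to $G$. By (F6), choose compact sets $F_n$ of positive measure with $\lambda(K_n^2F_n)\leq(1+2^{-n})\lambda(F_n)$. For $x=(w,t)$, let $a_n(x)\in K_nF_n$ be the position of the lowest point of $w$ over $K_nF_n$, and put
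\[
\pi_n(x):=a_n(x)^{-1}x .
\]
With probability $\lambda(F_n)/\lambda(K_n^2F_n)\geq1-2^{-n}$, the lowest point over $K_n^2F_n$ lies over $F_n$. When it does, it is the lowest point over $g^{-1}K_nF_n$ for every $g\in K_n$, because
\[
F_n\subset g^{-1}K_nF_n\subset K_n^2F_n .
\]
Then $a_n(gx)=ga_n(x)$, and so $\pi_n(gx)=\pi_n(x)$, for all $g\in K_n$. By the Borel--Cantelli lemma, almost every $x$ has the property that, for each $g\in G$, the sequences $\pi_n(gx)$ and $\pi_n(x)$ eventually agree. This property depends only on the orbit of $x$, so by \eqref{eq:null} it holds almost everywhere on $Z$. Off a null set, $\R_Z$ is therefore the increasing union of the equivalence relations
\[
\R_n:=\{(z,z')\in Z\times Z\mid\pi_l(z)=\pi_l(z')\text{ for all }l\geq n\}.
\]
The $\R_n$-class of $z$ lies in $Z\cap K_nF_n\pi_n(z)$, which is finite.
\end{proof}

Since $\Lambda$ is countable, such relations can be compared by exact copying, with no approximation of their cocycles.

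\begin{lem}[Dye, Krieger]\label{lem:unique}
Any two hyperfinite $\Lambda$-homogeneous relations, $\R$ on $(Z,m)$ and $\R'$ on $(Z',m')$, are isomorphic modulo null sets.
\end{lem}
\begin{proof}
We ignore null sets throughout. Call a partial isomorphism $\varphi$ \emph{uniform} if $\delta(z,\varphi(z))$ is constant. Write $\R$ as the union of the graphs of Borel automorphisms $\gamma_1,\gamma_2,\dots$, by (F1).

First, whenever $m(B)=km(A)$ with $k\in\Lambda$, there is a uniform map from $A$ onto $B$. Indeed, for $n=1,2,\dots$, send each unused $z\in A$ to $\gamma_nz$ if this is an unused point of $B$ and $\delta(z,\gamma_nz)=k$. The leftover sets satisfy $m(B_\infty)=km(A_\infty)$, and $\delta$ omits the value $k$ on $A_\infty\times B_\infty$. So both are null. The same holds for $\R'$.

A \emph{castle} on a Borel set is a countable partition of that set into non-null \emph{floors}, grouped into finite \emph{towers}. Each tower has a distinguished floor $A$, its \emph{base}, and a uniform bijection $\varphi_B\colon A\to B$ for each of its floors $B$, with $\varphi_A=\mathrm{id}$. These maps generate a finite subrelation. A \emph{matching} of two castles is a bijection between their floors which preserves measures, towers and bases.

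Let $\C$ be a castle on $Z$, let $T$ be the union of its bases, and let $\rho\colon Z\to T$ equal $\varphi_B^{-1}$ on each floor $B$. Suppose that $\D$ is a castle on $T$ each of whose floors lies in a base of $\C$. We obtain a \emph{refinement} $\C\D$ of $\C$. It has the bases of $\D$, the floors $\varphi_B(Q)$ and the maps $\varphi_B\varphi_Q$, where $B$ is a floor of $\C$ and $Q$ is a floor of $\D$ contained in the domain of $\varphi_B$. We need two observations.

(1) \emph{If $\C$ is matched with a castle $\C'$ on $Z'$, then any refinement $\C\D$ can be copied to $\C'$.} As $m'$ has no atoms, we can cut the bases of $\C'$ into pieces $Q'$ with $m'(Q')=m(Q)$, following the way $\D$ cuts the bases of $\C$. Within a tower of $\D$ the ratios of measures lie in $\Lambda$, so the pieces $Q'$ can be joined by uniform maps into a castle $\D'$ matched with $\D$. By uniformity, $\varphi_B(Q)\mapsto\varphi_{B'}(Q')$ is a matching of $\C\D$ with $\C'\D'$.

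(2) \emph{Given a Borel set $E\subset Z$ and $n\geq1$, there is a refinement of $\C$ in which $E$ is a union of floors, and whose relation contains $(z,\gamma_1z),\dots,(z,\gamma_nz)$ for all $z$ outside a set of measure at most $1/n$.} Partition each base of $\C$ by the finitely many sets $\varphi_B^{-1}(E)$ belonging to its tower. Write $\R$ as an increasing union of finite relations $\R_l$. List each class of $\R_l|_T$ as $z_1<\dots<z_p$, using a Borel linear order on $Z$. The \emph{type} of the class records $p$, the values $\delta(z_1,z_i)\in\Lambda$, and the cells of the partition containing the $z_i$. There are countably many types. The classes of one type form a tower, whose $i$-th floor consists of their $i$-th points. This defines a castle $\D$ on $T$, and $E$ is a union of floors of $\C\D$. The relation of $\C\D$ is $\{(z,z')\mid(\rho(z),\rho(z'))\in\R_l\}$, which increases to $\R$ as $l\to\infty$. So a large $l$ will do.

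Start with the castles having a single floor. Apply (2) alternately in $Z$ and in $Z'$, with $n\to\infty$ and with $E$ running through generating sequences of Borel sets, and copy each step by (1). On both sides the floors then generate the measure algebra, and the relations of the castles increase to the whole relation. The matchings respect measures and inclusions, so they are induced by a measure preserving isomorphism $\theta\colon Z\to Z'$. For each castle map $\varphi_B$, the maps $\theta\varphi_B$ and $\varphi_{B'}\theta$ have the same effect on all later floors in its domain, and hence they agree. Thus $\theta$ carries $\R$ onto $\R'$.
\end{proof}

\begin{thm}\label{thm:B}
Amenability is an ME invariant of lcsc groups. The amenable groups fall into exactly three ME classes, formed by the compact groups, by the non-compact unimodular ones, and by the non-unimodular ones.
\end{thm}
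\begin{proof}
By Proposition \ref{prop:inv}, it remains to show that two amenable groups $G$ and $H$ of the same kind are ME. If both are compact, their translation actions on themselves are linked by constant maps.

Suppose that both are non-compact, and that one discrete group $\Lambda\leq\RR_+$ is a cocompact subgroup of both $\overline{\Delta_G(G)}$ and $\overline{\Delta_H(H)}$. Then Proposition \ref{prop:model} and Lemma \ref{lem:unique} give free, ergodic, pmp actions of $G$ and $H$ with isomorphic cross section equivalence relations. By Theorem \ref{thm:A} and Proposition \ref{prop:link}, the groups are ME. With $\Lambda=\{1\}$ this settles the unimodular case.

If both groups are non-unimodular, choose $b\neq1$ in $\Delta_G(G)$. The modular function of the amenable group $G\times H$ also takes the value $b$, so the previous paragraph with $\Lambda=b^{\ZZ}$ shows that $G$ is ME to $G\times H$. By symmetry so is $H$, and Lemma \ref{lem:trans} completes the proof.
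\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} O.~Angel and Y.~Spinka, \emph{Pairwise optimal coupling of multiple random variables}, arXiv:1903.00632.
\bibitem{BFS} U.~Bader, A.~Furman and R.~Sauer, \emph{Integrable measure equivalence and rigidity of hyperbolic lattices}, Invent. Math. 194 (2013).
\bibitem{Co} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).
\bibitem{CFW} A.~Connes, J.~Feldman and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981).
\bibitem{DL} S.~Deprez and K.~Li, \emph{Permanence properties of property A and coarse embeddability for locally compact groups}, arXiv:1403.7111.
\bibitem{Dy} H.~A.~Dye, \emph{On groups of measure preserving transformations I}, Amer. J. Math. 81 (1959).
\bibitem{EG} W.~R.~Emerson and F.~P.~Greenleaf, \emph{Covering properties and F{\o}lner conditions for locally compact groups}, Math. Z. 102 (1967).
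\bibitem{FHM} J.~Feldman, P.~Hahn and C.~C.~Moore, \emph{Orbit structure and countable sections for actions of continuous groups}, Adv. Math. 28 (1978).
\bibitem{FM} J.~Feldman and C.~C.~Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras I}, Trans. Amer. Math. Soc. 234 (1977).
\bibitem{Fo} P.~Forrest, \emph{On the virtual groups defined by ergodic actions of $\RR^n$ and $\ZZ^n$}, Adv. Math. 14 (1974).
\bibitem{Fu} A.~Furman, \emph{Orbit equivalence rigidity}, Ann. of Math. 150 (1999).
\bibitem{GPTTW} D.~Gaboriau, A.~Poulin, A.~Tserunyan, R.~Tucker-Drob and K.~Wr\'obel, \emph{The measure equivalence classification of Baumslag--Solitar groups}, arXiv:2610.34323.
\bibitem{Ha} U.~Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type $\mathrm{III}_1$}, Acta Math. 158 (1987).
\bibitem{KW} Y.~Katznelson and B.~Weiss, \emph{The classification of non-singular actions, revisited}, Ergodic Theory Dynam. Systems 11 (1991).
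\bibitem{Ke} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{KKR1} J.~Koivisto, D.~Kyed and S.~Raum, \emph{Measure equivalence and coarse equivalence for unimodular locally compact groups}, arXiv:1703.08121.
\bibitem{KKR2} J.~Koivisto, D.~Kyed and S.~Raum, \emph{Measure equivalence for non-unimodular groups}, arXiv:1805.09063.
\bibitem{Kr} W.~Krieger, \emph{On non-singular transformations of a measure space I, II}, Z. Wahrsch. Verw. Gebiete 11 (1969).
\bibitem{KPV} D.~Kyed, H.~D.~Petersen and S.~Vaes, \emph{$L^2$-Betti numbers of locally compact groups and their cross section equivalence relations}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{Me} S.~Mellick, \emph{The Palm groupoid of a point process and factor graphs on amenable and Property (T) groups}, arXiv:2101.07238.
\bibitem{Ra} A.~Ramsay, \emph{Virtual groups and group actions}, Adv. Math. 6 (1971).
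\bibitem{Va} V.~S.~Varadarajan, \emph{Groups of automorphisms of Borel spaces}, Trans. Amer. Math. Soc. 109 (1963).
\bibitem{Zi} R.~J.~Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.
\end{thebibliography}

\end{document}
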